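\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbf V}
\newcommand{\LL}{\mathcal L}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\undp}{\underline{\F}_p}
\newcommand{\cohmu}{\mu^{coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Equivariant $H\undp$-cohomology is wild exactly when $p^2$ divides the group order}
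\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ any field of characteristic $p$. We prove that the cohomological Mackey algebra of $G$ over $k$ is derived wild exactly when a Sylow $p$-subgroup has order more than two, and that the Mackey algebra is derived wild exactly when $p$ divides $|G|$. For $k$ algebraically closed we also determine the ordinary representation type of both algebras. This extends theorems of Grevstad and May to all finite groups.

We then take up their question about structure theorems for $RO(G)$-graded cohomology. Although compact $C_p$-equivariant $H\undp$-modules are wild at odd primes, those coming from finite $C_p$-CW complexes split into explicit strings and bands. For general $G$, the $RO(G)$-graded $\undp$-cohomology of finite $G$-CW complexes is wild if and only if $p^2$ divides $|G|$.
\end{abstract}

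\maketitle
\tableofcontents

\section{Introduction}

The equivariant counterpart of mod $p$ cohomology is $RO(G)$-graded Bredon cohomology with coefficients in the constant Mackey functor $\undp$. For $G=C_2$ and $p=2$, May \cite{May20} showed that the cohomology of a finite complex is a sum of shifted copies of the cohomologies of a point and of antipodal spheres. Dugger, Hazel, and May \cite{DHM} recovered this from a classification of all compact $H\und{\F}_2$-modules.

Grevstad and May \cite{GM25} proved that the latter classification cannot extend to most groups. Over a field $k$ of characteristic $p$, they showed that the cohomological Mackey algebra $\cohmu_k(G)$ is derived wild if $G$ has a quotient that is a $p$-group of order more than two, and that the Mackey algebra $\mu_k(G)$ is derived wild if $G$ is a nontrivial $p$-group. They obtained a necessary and sufficient condition for $\cohmu_k(G)$ when $k$ is algebraically closed. They left open whether the cohomology of \emph{spaces} has a structure theorem at odd primes. Related work includes Pohland's computations for $C_3$-surfaces \cite{Poh25} and the recent self-injectivity theorem of Hogle, May, and Zou for the cohomology of a point \cite{HMZ26}.

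In this paper we settle derived wildness for all groups and all fields, and we determine when the wildness is visible in spaces. Throughout, $P$ is a Sylow $p$-subgroup of $G$.

We begin with ordinary representation type. The finite case below is due to Th\'evenaz and Webb \cite{TW95}. Cyclic $p$-groups were treated in \cite{GM25}, with the exception of $\mu_k(C_4)$.

\begin{theorem}[cf.\ Section~\ref{sec:type}]\label{thm:type}
Let $k$ be algebraically closed of characteristic $p$. For any finite group $G$, both $\cohmu_k(G)$ and $\mu_k(G)$ are
\begin{enumerate}
\item representation finite if $|P|\le p$,
\item tame and representation infinite if $P\cong C_4$, and
\item wild in all other cases.
\end{enumerate}
\end{theorem}

Our first main result removes the restrictions on the group and the field from the derived wildness theorems of \cite{GM25}.

\begin{theorem}[cf.\ Section~\ref{sec:derived}]\label{thm:derived}
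Let $k$ be any field of characteristic $p$ and $G$ any finite group.
\begin{enumerate}
\item The algebra $\cohmu_k(G)$ is derived wild if and only if $|P|>2$.
\item The algebra $\mu_k(G)$ is derived wild if and only if $|P|>1$.
\end{enumerate}
Equivalently, these conditions characterize the wildness of compact modules over $H\und k$ and over $H\und A_k$ respectively, where $\und A_k$ is the Burnside Mackey functor.
\end{theorem}

Induction and extension of scalars both destroy indecomposability, so we do not try to descend from $P$ or from $\bar k$. Instead we construct a family of complexes directly, by splicing truncated resolutions over a self-injective algebra. Over algebraically closed fields, the derived type of local and two-point algebras was found in \cite{BDF09}, and self-injective algebras were studied in \cite{Bau07}.

The chain complex of a space has an extra feature: it lifts to the $p$-adic integers. For $C_p$ this rules out wildness and gives a structure theorem at every prime. The complexes in the statement are listed in Definition~\ref{def:strings}.

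\begin{theorem}[cf.\ Section~\ref{sec:structure}]\label{thm:structure}
For every finite $C_p$-CW complex $X$, the $H\undp$-module $H\undp\wedge X$ is a finite wedge of modules given by string and band complexes with no arrow $\nu$. The $RO(C_p)$-graded cohomology of $X$ is the direct sum of the cohomologies of these pieces.
\end{theorem}

The pieces are indexed by a word and, for bands, one polynomial. We do not claim that they are indecomposable or pairwise nonisomorphic, or that each comes from a space. The method behind the normal form is that of Burban and Drozd for nodal algebras \cite{BuD04}; see also Bennett-Tennenhaus's results on complete gentle algebras \cite[Section~7]{BT21}. What we add is the observation that it applies to $C_p$-spaces, together with a short direct proof in this setting.

Our second main result says that such a theorem is impossible as soon as $|P|>p$. Let $\M$ be the $RO(G)$-graded $\undp$-cohomology of a point. Let $\kappa_G(n)$ be the number of isomorphism classes of graded $\M$-modules $\widetilde H^\star_G(X;\undp)$, where $X$ has at most $n$ cells and dimension at most $n$.

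\begin{theorem}[cf.\ Section~\ref{sec:spaces}]\label{thm:spaces}
For a finite group $G$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item $p^2$ divides $|G|$.
\item Over every finite dimensional $\F_p$-algebra $\Gamma$ there is a strict family of perfect complexes of $\undp$-modules, each member of which is a retract of $H\undp\wedge X$ for some finite $G$-CW complex $X$.
\item For every such $\Gamma$ there is a constant $c$ with the following property. To each $\Gamma$-module $L$ one can assign a $G$-CW complex $X_L$, of dimension at most $c$ and with at most $c\dim L$ cells, so that the $\M$-module $\widetilde H^\star_G(X_L;\undp)$ determines $L$ up to isomorphism.
\item $\log\kappa_G(n)=\Theta(n^2)$.
\end{enumerate}
When these conditions fail, $\log\kappa_G(n)=\Theta(n)$.
\end{theorem}

In (3) the action can be taken free away from the base point, and $L$ is recovered by explicit formulas.

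\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} collects definitions and two pieces of linear algebra. Sections~\ref{sec:type} and~\ref{sec:derived} treat ordinary and derived representation type. Section~\ref{sec:structure} proves the structure theorem for $C_p$. Section~\ref{sec:spaces} realizes the complexes of Section~\ref{sec:derived} by spaces and detects them in cohomology.

\subsection{Notation and conventions}
Modules over $k$-algebras are finite dimensional left modules, except for graded modules over cohomology rings. We write $V^*$ for the dual of a vector space and $U^\perp\subseteq V^*$ for the annihilator of $U\subseteq V$. Differentials are written $\partial$ and lower degree. The $p$-adic integers are $\Z_p$. All $G$-CW complexes are pointed, and when counting cells we count orbits of cells other than the base point.

\section{Preliminaries}\label{sec:prelim}

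\subsection{Perfect complexes}
By Yoshida's theorem \cite{Yos83,TW95}, finitely generated projective $\cohmu_R(G)$-modules are equivalent to summands of finitely generated permutation $RG$-modules. Hence $\mathcal D^{\mathrm{perf}}(\und R)$ is the bounded homotopy category of these summands. By \cite{SS03} it is also the homotopy category of compact $H\und R$-modules, and $H\und R\wedge X$ corresponds to the reduced cellular chain complex $\widetilde C_*(X;R)$; see \cite{DHM,Fuh25}. Likewise, perfect complexes over $\mu_k(G)$ correspond to compact $H\und A_k$-modules. Since $[G:P]$ is invertible in $k$, every complex $C$ of $kG$-modules is a summand of $\ind_P^G\res_P^GC$.

\begin{definition}[Derived wild \cite{BD03}]
Let $\Lambda$ and $\Gamma$ be finite dimensional $k$-algebras. A \emph{strict family} over $\Gamma$ is a bounded complex $C$ of finitely generated projective $\Lambda\otimes\Gamma^{\mathrm{op}}$-modules such that the functor $L\mapsto C\otimes_\Gamma L$ to $\mathcal D^{\mathrm{perf}}(\Lambda)$ preserves indecomposability and takes nonisomorphic modules to nonisomorphic complexes. The complexes $C\otimes_\Gamma L$ are its \emph{members}. We call $\Lambda$ \emph{derived wild} if it has a strict family over every $\Gamma$.
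\end{definition}

A complex of projectives is \emph{minimal} if its differentials land in the radical. A homotopy equivalence of bounded minimal complexes is an isomorphism. Such a complex is indecomposable up to homotopy exactly when it is indecomposable as a complex. If $e\in\Lambda$ is idempotent and $e\Lambda e$ is derived wild, then so is $\Lambda$. See \cite[Section~5.1]{GM25} for these facts.

\subsection{Subspace systems}
A \emph{system} $\V=(V;U_1,\dots,U_5)$ is a finite dimensional vector space with five subspaces such that $U_4\subseteq U_5$. Morphisms are linear maps respecting the subspaces. The wildness of this problem is classical, and we need it in the following form.

\begin{lemma}\label{lem:systems}
For every finite dimensional algebra $\Gamma$ there is a fully faithful $k$-linear functor $L\mapsto\V(L)$ from $\Gamma$-modules to systems. Each of the spaces $V$, $U_i$, and $V/U_i$ is naturally isomorphic to a finite power of $L$.
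\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ generate $\Gamma$. Put $Z=L^r$, let $Z'$ be the first summand, and define
\[
\tau(l_1,\dots,l_r)=(x_1l_r,\ l_1+x_2l_r,\ \dots,\ l_{r-1}+x_rl_r).
\]
In $V=Z\oplus Z$, let $U_1$ and $U_2$ be the two summands, $U_3$ the diagonal, $U_5$ the graph of $\tau$, and $U_4$ the graph of $\tau|_{Z'}$. A morphism between two such systems is $f\oplus f$, where $f$ commutes with $\tau$ and respects $Z'$. For $i<r$, the map $\tau^i$ carries the first summand identically onto the $(i+1)$st. So $f=g^{\oplus r}$, and commuting with $\tau$ on the last summand says that $g$ is $\Gamma$-linear.
\end{proof}

\subsection{Flags and string algebras}\label{sec:flags}
A \emph{flagged collection} consists of finitely many finite dimensional vector spaces, each with one or two flags $0=F_0\subseteq\dots\subseteq F_r=V$, together with isomorphisms between some disjoint pairs of layers $F_j/F_{j-1}$.

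We regard it as a representation of a bound quiver. There is a vertex for each space, for each $F_j$ with $0<j<r$, and for each layer, with paired layers sharing a vertex. The arrows are the inclusions $F_{j-1}\to F_j$ and the projections $F_j\to F_j/F_{j-1}$. The relations are the composites $F_{j-1}\to F_j\to F_j/F_{j-1}$. At most two arrows enter and at most two leave each vertex. Each arrow has at most one continuation on either side that is not a relation, and there are no oriented cycles. So this is a finite dimensional string algebra.

\begin{lemma}\label{lem:flags}
The spaces in a flagged collection are direct sums of subspaces, called blocks, such that every member of a flag is a sum of blocks and the given isomorphisms of layers carry blocks onto blocks.
\end{lemma}

\begin{proof}
Over any field, a module over a string algebra is a sum of string and band modules \cite{BR87}. In such a sum, the space at each vertex is a sum of blocks indexed by positions in the words. Each arrow kills some blocks and maps the others isomorphically onto distinct blocks. In our case the inclusions therefore identify each $F_j$ with a sum of blocks. The projection from $F_j$ matches the blocks outside $F_{j-1}$ bijectively with the blocks at the vertex of the layer.
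\end{proof}

\section{Representation type of Mackey functors}\label{sec:type}

In this section $k$ is algebraically closed and we prove Theorem~\ref{thm:type}. By \cite[Theorem~18.1]{TW95}, each of the two algebras is representation finite if and only if $|P|\le p$. It remains to separate tame from wild, where we count finite type as tame.

\subsection{Reduction to Sylow subgroups}
Consider algebraic families of modules of dimension at most $n$ in which each isomorphism class occurs finitely often. Over a tame algebra such a family has at most $n$ parameters. Over a wild algebra the number of parameters can grow quadratically in $n$. By Drozd's theorem \cite{Dro77}, an algebra is therefore tame if and only if this number is $O(n)$.

This gives the following principle, which goes back to \cite{BD77}. Suppose there are exact $k$-linear functors $F$ from $\Lambda$-modules to $\Lambda'$-modules and $F'$ in the other direction, and that every $M$ is a summand of $F'FM$. Then $F$ is finite-to-one on isomorphism classes, takes families to families, and increases dimension by a bounded factor. So $\Lambda$ is tame if $\Lambda'$ is.

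Restriction and induction of cohomological Mackey functors between $G$ and $P$ satisfy this hypothesis in both directions \cite[Section~6.3]{GM25}. Thus $\cohmu_k(G)$ is tame if and only if $\cohmu_k(P)$ is.

\begin{proposition}\label{prop:noncyclic}
If $P$ is a noncyclic $p$-group, then $\cohmu_k(P)$ is wild.
\end{proposition}

\begin{proof}
Choose $P_0\trianglelefteq P$ with $P/P_0\cong C_p\times C_p$, and let $H_0,\dots,H_p$ be the intermediate subgroups. Take arbitrary vector spaces and maps
\[
M(P/P)\xrightarrow{\ \res\ }M(P/H_i)\xleftarrow{\ \tr\ }M(P/P_0)\qquad(0\le i\le p).
\]
Let all other values, and all other proper restrictions and transfers, be zero. Let the conjugations be identities.

Any composite of two proper restrictions or transfers is then zero, which gives transitivity and the cohomological relation. The double coset formula needs checking only for $P_0\le J,K\lneq H$, where it reads $0=[H:JK]\tr^J_{J\cap K}\res^K_{J\cap K}$. If $JK\neq H$, the index vanishes in $k$. Otherwise $J$ and $K$ are distinct intermediate subgroups and $\res^K_{P_0}=0$. So $M$ is a cohomological Mackey functor.

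We obtain a fully faithful exact embedding of the representations of the complete bipartite quiver with two sources and $p+1$ sinks. This quiver is neither Dynkin nor Euclidean, so it is wild.
\end{proof}

\subsection{The Mackey algebra of $C_4$}

\begin{proposition}\label{prop:C4}
In characteristic $2$, the algebra $\mu_k(C_4)$ is tame.
\end{proposition}

\begin{proof}
Write $M_0,M_1,M_2$ for the values of a Mackey functor at the orbits of size $1,2,4$. Let $d\colon M_0\to M_1$ and $a\colon M_1\to M_2$ be the restrictions, and let $e$ and $b$ be the corresponding transfers. Let $c=1+\gamma$ on $M_2$, where $\gamma$ generates $C_4$. Since $de=1+\gamma$ on $M_1$, the Mackey algebra is a quotient of the path algebra with relations
\[
ab=\xi c^2,\qquad ca=\xi ade,\qquad bc=\xi deb,\qquad ded=0,\qquad ede=0
\]
at $\xi=1$. There every nontrivial cycle at vertex $2$ is a positive power of $c$, and $c^4=a(de)^2b=0$. Hence all paths of some length $\ell$ vanish. Impose this for every $\xi$ and call the resulting algebra $\Lambda_\xi$. Rescaling $a$ and $d$ shows that $\Lambda_\xi\cong\Lambda_1$ for $\xi\ne0$. An algebra with a tame degeneration in this sense is tame \cite[Theorem~B]{CB95}, a fact used in \cite{GM25} for $\cohmu_k(C_4)$. So it suffices to treat $\Lambda_0$.

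A $\Lambda_0$-module has two flags on $M_2$, namely $\im a\subseteq\ker c$ and $\im c\subseteq\ker b$. It has two flags on $M_1$, namely $\im b\subseteq\ker a$ and
\[
\im de\ \subseteq\ \im d\cap\ker e\ \subseteq\ \im d+\ker e\ \subseteq\ \ker de.
\]
Each of $a,b,c,de$ pairs a top layer with a bottom layer, so we have a flagged collection. The unpaired layer $(\im d+\ker e)/(\im d\cap\ker e)$ carries in addition the projection onto $\im d$ along $\ker e$. Adjoining an idempotent loop at this vertex to the quiver of Section~\ref{sec:flags} gives a finite dimensional clannish algebra $\Lambda'$. Clannish algebras are tame \cite{CB89}.

The $\Lambda'$-module just constructed determines $a$, $b$, $c$, $de$, $\im d$, and $\ker e$. Together with $\dim M_0$, these determine the original module. Indeed, they give the restriction of $d$ to $\im e\cong M_1/\ker e$. Any two extensions of that map to surjections $M_0\to\im d$ differ by an automorphism of $M_0$ that is the identity on $\im e$.

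In an irreducible family of $\Lambda_0$-modules of dimension at most $n$, all the subspaces and layers above form trivial vector bundles over a dense open set. There we obtain a family of $\Lambda'$-modules of dimension $O(n)$ with no additional isomorphisms between its members. So the number of parameters for $\Lambda_0$ is $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
For cyclic $P$ with $|P|>p$, the algebra $\cohmu_k(P)$ is tame if $|P|=4$ and wild otherwise \cite[Theorem~1.1]{GM25}. With Proposition~\ref{prop:noncyclic} and the reduction to $P$, this settles $\cohmu_k(G)$. It also settles the wild cases for $\mu_k(G)$, which has $\cohmu_k(G)$ as a quotient.

Let $P\cong C_4$. By \cite[Sections~9 and~10]{TW95}, the category of Mackey functors for $G$ is a finite product of categories $\mathrm{Mack}_k(G',1)$, for certain subquotients $G'$ of $G$. Here $\mathrm{Mack}_k(G',1)$ is a direct factor of the category of Mackey functors for $G'$, and each of its objects is a summand of the induction of its restriction to a Sylow subgroup. These Sylow subgroups are cyclic of order at most $4$. So Proposition~\ref{prop:C4} and the principle above show that $\mu_k(G)$ is tame.
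\end{proof}

\section{Derived representation type of Mackey functors}\label{sec:derived}

We return to an arbitrary field $k$. We will deduce Theorem~\ref{thm:derived} from the following criterion.

\begin{theorem}\label{thm:selfinj}
Let $\Lambda$ be a finite dimensional self-injective $k$-algebra and $S$ a simple module with $\End(S)=k$. If the projective cover and the injective hull of $S$ have length at least three, then $\Lambda$ is derived wild.
\end{theorem}

\subsection{Spliced complexes}\label{sec:splice}
Let $\Lambda$ be self-injective and $S$ simple with $\End(S)=k$. Fix an integer $m\ge1$ and module maps $\epsilon\colon M\to S$ and $\eta\colon S\to M'$. Fix projective resolutions $T\to S$ and $Q\to M$, and injective resolutions $S\to I$ and $M'\to J$. For a system $\V$, define spaces $V_i$ and $V^i$ by the table
\[
\begin{array}{c|cccc}
 &0\le i\le m& m<i\le2m&2m<i\le3m&3m<i\le4m\\ \hline
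V_i&V&U_5&U_4&0\\
V^i&V&V/U_3&0&0
\end{array}
\]
and for $0\le i\le 4m$ put
\[
A_i=(T_i\otimes V_i)\oplus(Q_i\otimes U_1),\qquad
B^i=(I^i\otimes V^i)\oplus(J^i\otimes V/U_2).
\]
Then $A$ is a subcomplex of $(T\oplus Q)\otimes V$ and $B$ is a quotient complex of $(I\oplus J)\otimes V$. The augmentations and $\epsilon$ give a surjection $\alpha\colon A_0\to S\otimes V$. Dually there is an injection $\beta\colon S\otimes V\to B^0$. Define
\[
C(\V)=\bigl(A_{4m}\to\dots\to A_0\xrightarrow{\ \beta\alpha\ }B^0\to\dots\to B^{4m}\bigr),
\]
with $A_0$ in degree zero. This is a bounded complex of projectives, functorial in $\V$.

Call the brutal truncations $T_{\le m}$, $T_{\le2m}$, $T_{\le3m}$, and $Q_{\le4m}$ \emph{tails}. Each tail $R$ has an augmentation $a_R\colon R\to S$. Choose a basis of $V$ compatible with $U_4\subseteq U_5$, and separately a basis of $U_1$. These split $A$ into tails $R_j$, one for each chosen vector $v_j$, and $\alpha$ restricts to $a_{R_j}\otimes v_j$ on $R_j$. The complex $B$ splits in the dual way.

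\begin{definition}[Admissible maps]
The map $\epsilon\colon M\to S$ is \emph{admissible} if $M$ is indecomposable, $M\not\cong S$, $\Hom(M,S)=k\epsilon$, and $\epsilon$ does not factor through a projective. The map $\eta$ is admissible if its dual is.
\end{definition}

If $\epsilon$ is admissible, then it does not split and $S$ is not projective.

\begin{lemma}\label{lem:tails}
Let $\epsilon$ be admissible and let $\phi\colon R\to R'$ be a chain map of tails with $a_{R'}\phi\ne0$. Then either $R=R'=Q_{\le4m}$, or both are truncations of $T$ and $R$ is no longer than $R'$.
\end{lemma}

\begin{proof}
We have $a_{R'}\phi=\lambda a_R$ for a nonzero scalar $\lambda$. Suppose $R$ is longer than $R'$. Then $\phi$ extends by zero to a chain map of the full resolutions, so $H_0(\phi)$ induces zero on high syzygies. The syzygy functor is an autoequivalence of the stable category, so $H_0(\phi)$ factors through a projective. Hence so does $\mathrm{id}_S$ or $\epsilon$, a contradiction. In the remaining excluded case, $R$ is a truncation of $T$ and $R'=Q_{\le4m}$. Then $\lambda^{-1}H_0(\phi)$ would split $\epsilon$.
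\end{proof}

\begin{proposition}\label{prop:strict}
Suppose $\epsilon$ and $\eta$ are admissible and the four resolutions are minimal. Then for every finite dimensional algebra $\Gamma$, the complexes $C(\V(L))$ are the members of a strict family.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:systems}, the functor $L\mapsto C(\V(L))$ is exact. It is therefore given by tensoring with $C(\V(\Gamma))$, which is a complex of projective bimodules. Each $C(\V)$ is minimal, because the resolutions are minimal and $S$ is not projective. So we may work with chain maps.

A chain map $\Phi\colon C(\V)\to C(\V')$ induces a map between the images of the middle differentials. As $\End(S)=k$, this map is $1\otimes f\colon S\otimes V\to S\otimes V'$ for a unique $f$. The assignment $\Phi\mapsto f$ is additive and functorial.

We claim that $f$ is a morphism of systems. A vector $v\in U_5$ defines a chain map $T_{\le2m}\to A$ whose composite with $\alpha$ is $a_{T_{\le 2m}}\otimes v$. Compose it with $\Phi$ and split the target into tails. By Lemma~\ref{lem:tails}, $f(v)$ is a combination of the vectors attached to tails $T_{\le2m}$ and $T_{\le3m}$. Thus $f(v)\in U_5'$. Starting from $T_{\le3m}$ or $Q_{\le4m}$ gives $f(U_4)\subseteq U_4'$ and $f(U_1)\subseteq U_1'$ in the same way. The dual of $B$ is a complex of the form $A$ over $\Lambda^{\mathrm{op}}$, with $(V^*,U_2^\perp,0,U_3^\perp)$ in place of $(V,U_1,U_4,U_5)$. So the same argument handles $U_2$ and $U_3$, which proves the claim. In particular, $C(\V)\cong C(\V')$ implies $\V\cong\V'$.

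Now let $\V$ be indecomposable and let $\Phi$ be an idempotent endomorphism of $C(\V)$. Replacing $\Phi$ by $1-\Phi$ if necessary, we may assume $f=0$. Then $\Phi$ induces an idempotent $\phi$ on
\[
H_0(A)=(S\otimes V)\oplus(M\otimes U_1)
\]
with $\alpha\phi=0$. Every map $S\to M$ is killed by $\epsilon$, so the matrix entries $S\to S$ of $\phi$ vanish. The entries $M\to S$ vanish by Lemma~\ref{lem:tails}. Hence the entries $M\to M$ are killed by $\epsilon$ and are not invertible. So $\phi$ lies in the radical of the endomorphism ring, and $\phi=0$.

It follows that the summand $\Phi(A_0)$ of $A_0$ lies in $\partial A_1\subseteq\rad A_0$, so it is zero. Inductively, the summand $\Phi(A_i)$ lies in $\ker\partial\subseteq\rad A_i$ and is zero. Dually $\Phi$ vanishes on $B$. Thus $C(\V)$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfinj}]
Let $M$ be a quotient of length two of the projective cover of $S$, and let $\epsilon$ be the projection onto its top. If $\epsilon$ factored through a projective, it would lift to a surjection from $M$ onto the projective cover, which is too long. So $\epsilon$ is admissible. Choose $\eta$ dually and apply Proposition~\ref{prop:strict}.
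\end{proof}

\subsection{Arbitrary finite groups}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
Suppose $|P|>2$. The projective cover of the trivial $kG$-module is also its injective hull. It has top and socle $k$ and dimension divisible by $|P|$, so its length is at least three. By Theorem~\ref{thm:selfinj}, $kG$ is derived wild. It is the idempotent subalgebra at the orbit $G/1$ of both $\cohmu_k(G)$ and $\mu_k(G)$, so these are derived wild too.

Suppose $|P|=2$. The algebra $\mu=\mu_k(G)$ is symmetric whenever $p^2\nmid|G|$; see \cite{Rog15} and \cite[Theorem~19.2]{TW95}. Let $e\in kG\subseteq\mu$ be a primitive idempotent of augmentation $1$. Then $e\mu e=ekGe$ is local with residue field $k$ and has dimension at least two. So the simple top $S$ of $\mu e$ has $\End(S)=k$ and occurs at least twice in $\mu e$.

The subfunctor of $\und k$ generated by $\und k(G/1)$ is a nonzero quotient of $\mu e$ that vanishes at $G/G$. Hence $S(G/G)=0$. On the other hand $\tr_1^Ge\in(\mu e)(G/G)$ is nonzero, since it restricts to $\sum_{g\in G}g$. So $\mu e$ has a third composition factor, and $\mu$ is derived wild by Theorem~\ref{thm:selfinj}.

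For the remaining cases, note that a strict family over a representation infinite algebra yields infinitely many indecomposable complexes in a fixed bounded range of degrees. This is impossible if $P=1$, as both algebras are then semisimple. It is also impossible for $\cohmu_k(C_2)$, by the list of indecomposables in \cite[Section~5.3]{GM25} (or \cite{DHM} for $k=\F_2$). If $|P|=2$, every indecomposable complex over $\cohmu_k(G)$ is a summand of the induction of an indecomposable complex over $\cohmu_k(P)$ in the same range of degrees. So again there are only finitely many.
\end{proof}

\section{A structure theorem for $C_p$}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}, and then use it to count complexes when $p^2\nmid|G|$. Until Section~\ref{sec:count}, let $G=C_p=\langle\gamma\rangle$. Put $t=\gamma-1$, $N=\sum_i\gamma^i$, and $F=\F_pG$. Let $\varepsilon\colon F\to\F_p$ be the augmentation, and let $\nu\colon\F_p\to F$ send $1$ to $N$.

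\subsection{Strings and bands}

\begin{definition}[String and band complexes]\label{def:strings}
Consider a finite connected directed graph. Each vertex has an integer degree and a label $F$ or $\F_p$. Each arrow lowers degree by one and is of one of the following kinds:
\begin{align*}
\text{red:}&\quad F\xrightarrow{\ t^r\ }F\quad(1\le r\le p-1),\\
\text{blue:}&\quad F\xrightarrow{\ N\ }F,\qquad F\xrightarrow{\ \varepsilon\ }\F_p,\qquad \F_p\xrightarrow{\ \nu\ }F.
\end{align*}
We require that no vertex meets two arrows of the same color. The underlying graph is then a path or a cycle, and consecutive arrows compose to zero.

A path defines a \emph{string complex}, whose terms are the sums of the labels in each degree and whose differential is the sum of the arrows. Given a cycle, let $q\in\F_p[x]$ be a power of a monic irreducible polynomial other than $x$. Tensor every label with $\F_p[x]/(q)$ and multiply one red arrow by $x$. The result is a \emph{band complex}.
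\end{definition}

For example, if $\lambda$ is a faithful complex character, then $S(\lambda)_+$ gives the string $F\xrightarrow{t}F$ and $S^\lambda$ gives the string $F\xrightarrow{t}F\xrightarrow{\varepsilon}\F_p$.

\begin{theorem}\label{thm:normal}
Let $C$ be a bounded complex of finitely generated permutation $\Z_pC_p$-modules. Then $C/pC$ is a direct sum of a contractible complex, string complexes, and band complexes.
\end{theorem}

We first need a lifting statement. Let $D$ be a discrete valuation ring with uniformizer $\pi$. Let $\LL$ be a finitely generated free $D$-module with a differential such that $\partial\LL\subseteq\pi\LL$. In $\LL/\pi\LL$, let $Z^r$ be the image of $\{x\mid\partial x\in\pi^r\LL\}$ and $B^r$ the image of $\{y\mid\pi^ry\in\partial\LL\}$. Smith normal form shows that
\[
0=B^0\subseteq B^1\subseteq\dots\subseteq B^\infty\subseteq Z^\infty\subseteq\dots\subseteq Z^2\subseteq Z^1=\LL/\pi\LL
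\]
is a finite flag, which we call the \emph{Bockstein flag}. It also shows that $Z^\infty$ is the image of the cycles, and that $\pi^{-r}\partial$ induces isomorphisms $\delta_r\colon Z^r/Z^{r+1}\to B^r/B^{r-1}$.

\begin{lemma}\label{lem:lift}
Suppose a basis of $\LL/\pi\LL$ is compatible with the Bockstein flag, and each $\delta_r$ takes basis vectors to basis vectors. Then it lifts to a basis of $\LL$ such that $\partial x=\pi^ry$ whenever $\delta_r\bar x=\bar y$, and all other basis vectors are cycles. If all the data are graded, the lift can be taken homogeneous.
\end{lemma}

\begin{proof}
Let $\delta_r\bar x=\bar y$, and lift $\bar x$ to $x_0$ with $\partial x_0=\pi^ry_0$. Since $\bar y-\bar y_0\in B^{r-1}$, it has a lift $y_1$ with $\pi^{r-1}y_1=\partial x_1$ for some $x_1$. Set $x=x_0+\pi x_1$ and $y=y_0+y_1$. Then $\partial x=\pi^ry$, and so $\partial y=0$. The unmatched basis vectors lie in $Z^\infty$, and we lift them to cycles. The lifts form a basis by Nakayama's lemma. In the graded case, make each choice homogeneous.
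\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
After splitting off contractible summands, we may assume that no component of $\partial$ between indecomposable summands is invertible. We attach to $C$ two complexes over discrete valuation rings.

The first is $\LL'=C/C^G$. It is free over $\Z_pG/(N)$, which has uniformizer $t$. The second is
\[
\LL''=C^G\oplus NC,
\]
a $\Z/2$-graded module over $\Z_p[\pi]/(\pi^2-p)$. Here $\pi$ acts by the inclusion $NC\to C^G$ and by $p\colon C^G\to NC$. This module is free: a summand $\Z_pG$ of $C$ contributes the generator $N\in NC$, and a summand $\Z_p$ contributes $1\in C^G$. Put $\Psi=C^G/NC$ and $W=NC/pC^G$. Then
\[
\LL''/\pi\LL''=\Psi\oplus W\qquad\text{and}\qquad N\colon\LL'/t\LL'\xrightarrow{\ \cong\ }W.
\]
By our assumption, $\partial$ vanishes on $\Psi$ and $W$.

\emph{Choosing a basis.} The Bockstein flag of $\LL'$ gives a red flag on each graded piece $W_i$. That of $\LL''$ gives a blue flag on each $W_i$ and each $\Psi_i$. With the maps $\delta_r$ these form a flagged collection, which we decompose by Lemma~\ref{lem:flags}. Form the graph whose vertices are the blocks and whose red and blue arrows are the isomorphisms $\delta_r$ between them. Each block lies in one layer of each of its flags, so it meets at most one arrow of each color. Blocks of $\Psi$ meet no red arrow.

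Along a path, choose bases of the blocks so that all arrows are identity matrices. Around a cycle, do this for all but one red arrow, and arrange that the remaining matrix $\Theta$ is in primary rational canonical form.

\emph{Lifting the basis.} Lemma~\ref{lem:lift} for $\LL''$ lifts the basis vectors $w\in W$ and $\psi\in\Psi$ to $w''\in NC$ and $\tilde\psi\in C^G$, with $\partial$ given by powers of $\pi$ along the blue arrows. Likewise we get lifts $w'\in\LL'$, with $\partial$ given by powers of $t$ along the red arrows. At an exceptional red arrow we first change the basis of the target block by $\Theta$, apply the lemma, and then change back by a lift $\tilde\Theta$ over $\Z_p$. That arrow becomes $t^r\tilde\Theta$.

\emph{Gluing.} Choose $c\in C$ with image $w'$. Then $Nc-w''=pf$ for some $f\in C^G$. The element $\tilde w=c-f$ has image $w'$ and norm $N\tilde w=w''$. The resulting map
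\[
\bigoplus_w\Z_pG\,\tilde w\ \oplus\ \bigoplus_\psi\Z_p\,\tilde\psi\longrightarrow C
\]
is an isomorphism on fixed points and modulo fixed points, hence an isomorphism.

An element of $C$ is determined by its image in $\LL'$ and its norm. Multiples of $t$ have norm zero, and fixed elements have image zero. So $\partial$ is the sum of the following contributions. A red arrow contributes $t^r$ or $t^r\tilde\Theta$. A blue arrow with exponent $s$ contributes according to the table, in which $j\ge0$, $w,u\in W$, and $\psi,\chi\in\Psi$.
\[
\begin{array}{c|cccc}
\text{arrow}&w\to u&w\to\psi&\psi\to u&\psi\to\chi\\ \hline
s&2j+2&2j+1&2j+1&2j+2\\
\text{term}&p^jN\tilde u&p^j\tilde\psi&p^jN\tilde u&p^{j+1}\tilde\chi
\end{array}
\]
Modulo $p$, the surviving arrows are the red ones with $r<p$ and those in the first three columns with $j=0$. These are the arrows of Definition~\ref{def:strings}. A cycle that remains intact gives a sum of band complexes. If a cycle loses an arrow, a change of basis removes $\Theta$. So all other components give sums of string complexes.
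\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Theorem~\ref{thm:normal} to $\widetilde C_*(X;\Z_p)$. This splits $H\undp\wedge X$, and taking module maps into $H\undp$ splits the cohomology.

It remains to exclude $\nu$. For $C=\widetilde C_*(X;\F_p)$, the inclusion $X^G\subseteq X$ gives a chain map splitting $C^G\to C^G/NC$. So this projection is surjective on homology, and the same holds for each summand of $C$. In a string complex, $C^G/NC$ has zero differential and a basis given by the vertices labelled $\F_p$. Moreover $\partial$ kills the fixed points of each vertex labelled $F$. So the source of an arrow $\nu$ could not lift to a cycle in $C^G$. Bands have no vertex labelled $\F_p$.
\end{proof}

\subsection{Groups of order not divisible by $p^2$}\label{sec:count}
Let $G$ be arbitrary again. Following \cite{ADS93}, call an object of $\mathcal D^{\mathrm{perf}}(\undp)$ \emph{weakly liftable} if it is a retract of the reduction of a bounded complex of finitely generated permutation $\Z_pG$-modules. Every retract of $H\undp\wedge X$, with $X$ finite, is weakly liftable.

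\begin{proposition}\label{prop:count}
Suppose $p^2\nmid|G|$. Consider weakly liftable complexes of summands of permutation modules that have total dimension at most $n$ and lie in degrees $[-n,n]$. They fall into $e^{O(n)}$ homotopy equivalence classes.
\end{proposition}

\begin{proof}
Let $C$ be such a complex and put $C'=\res^G_PC$. Assume first that $P=C_p$. Let $i^*$ and $i_*$ be derived extension and restriction of scalars along the reduction $\cohmu_{\Z_p}(P)\to\cohmu_{\F_p}(P)$. The counit $i^*i_*\to\mathrm{id}$ is a split epimorphism on the image of $i^*$, and by naturality on retracts of such objects. So $C'$ is a retract of $i^*i_*C'$.

Each term of $C'$ is the reduction of a permutation module $M$, and $i_*$ takes it to $M\xrightarrow{p}M$. Forming iterated cones, we represent $i_*C'$ by a complex of permutation $\Z_pP$-modules of total rank at most $2n$ in degrees $[-n,n+1]$. By Theorem~\ref{thm:normal}, $C'$ is a retract of a sum $C''$ of string and band complexes with the same bounds. If $P=1$, take $C''=H_*(C')$ instead, which is a sum of one-vertex complexes.

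List the summands of $C''$ in order of the degree of a first vertex. Then $C''$ can be written as a word in a fixed finite alphabet. We use one symbol to raise the starting degree, one to separate summands, and further symbols for the vertices, the directed arrows, and the coefficients of the polynomials $q$. The word has length $O(n)$, so there are $e^{O(n)}$ possibilities for $C''$. Finally, $C$ is a retract of $\ind_P^GC''$, which has at most $2^{2n|G|}$ retracts up to isomorphism by the Krull--Schmidt theorem.
\end{proof}

\section{Wildness of $RO(G)$-graded cohomology}\label{sec:spaces}

In this section $k=\F_p$. The main step toward Theorem~\ref{thm:spaces} is the following.

\begin{theorem}\label{thm:detect}
Suppose $p^2$ divides $|G|$. There is a constant $c$, and an additive functor $\Delta$ from graded $\M$-modules to vector spaces with five subspaces, with the following property. For each system $\V$ there is a $G$-CW complex $X$, free away from the base point, of dimension at most $c$ and with at most $c\dim V$ cells, such that
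\[
\Delta\,\widetilde H^\star_G(X;\undp)\cong(V^*;U_1^\perp,\dots,U_5^\perp).
\]
\end{theorem}

Take $\V=\V(L)$ with $L$ indecomposable. In any finite decomposition of the cohomology of $X$, exactly one summand survives $\Delta$, and that summand determines $L$. So the list of summands in any structure theorem would have to account for all indecomposable modules over all finite dimensional $\F_p$-algebras.

Let $\rho$ be the complex regular representation and $E$ a model of $EG$ with finite skeleta $E^{(i)}$. The sphere $S^{n\rho}$ has dimension $2n|G|$, and its nonfree cells have dimension at most $n|G|$.

\subsection{Realizing spliced complexes}
Assume $p^2$ divides $|G|$, and let $K\le G$ have order $p$. Then $p$ divides both $|K|$ and $[G:K]$. We use Section~\ref{sec:splice} with $\Lambda=kG$ and $S=k$, the augmentation $\epsilon\colon k[G/K]\to k$, and its dual $\eta\colon k\to k[G/K]$.

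Given $m$, choose $n$ with $n|G|>4m+1$ and put $w=2n|G|$. Let $T=C_*(E)$. The terms of $\widetilde C_*(S^{n\rho})$ in degrees $w,\dots,w-4m$ are free and begin an injective resolution $I$ of $k$. Let $Q=k[G/K]\otimes T$ and $J=k[G/K]\otimes I$. We form $C(\V)$ with these resolutions.

\begin{proposition}\label{prop:realize}
There is a $G$-CW complex $X(\V)$, free away from the base point, of bounded dimension and with $O(\dim V)$ cells, such that $\widetilde C_*(X(\V))\simeq C(\V)[w+1]$.
\end{proposition}

\begin{proof}
In the derived category of $kG$ we have $\widetilde C_*(S^{n\rho})\cong k[w]$. Up to this shift, the augmentations of the tails are realized by the projections
\[
E^{(i)}_+\wedge S^{n\rho}\to S^{n\rho}\qquad\text{and}\qquad(G/K\times E^{(4m)})_+\wedge S^{n\rho}\to S^{n\rho}.
\]
Let $Y_i$ be the quotient of $S^{n\rho}$ by its $(w-i-1)$-skeleton. The coaugmentations of the summands of $B$ are realized by
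\[
S^{n\rho}\to Y_i\qquad\text{and}\qquad S^{n\rho}\to G/K_+\wedge S^{n\rho}\to G/K_+\wedge Y_{4m}.
\]
The second uses the collapse map of an embedding $G/K\subseteq n\rho$, which induces $\eta$ on top homology.

Split $A$ into tails with vectors $v_j\in V$, and split $B$ into summands with covectors $\phi_l\in V^*$. The $(l,j)$ component of $\beta\alpha$ is $\phi_l(v_j)$ times the composite of an augmentation and a coaugmentation. Lift these scalars to integers. As $\rho$ contains a trivial summand, we can add $G$-maps out of $S^{n\rho}$ by pinching. So the integer matrix defines a $G$-map from the wedge of the spaces indexed by $j$ to the wedge of those indexed by $l$.

Let $X(\V)$ be the cone of a cellular approximation. Its reduced chain complex is isomorphic to $C(\V)[w+1]$ in the derived category of $kG$. Both are bounded complexes of projectives, so they are homotopy equivalent.
\end{proof}

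\begin{corollary}\label{cor:retract}
If $p^2$ divides $|G|$, then condition (2) of Theorem~\ref{thm:spaces} holds.
\end{corollary}

\begin{proof}
As $\Hom_G(k[G/K],k)=k\epsilon$, we can write $k[G/K]=M\oplus M_0$ with $M$ indecomposable and $\epsilon(M_0)=0$. The map $\epsilon$ does not split, since $p$ divides $[G:K]$. It does not factor through a projective, since it splits over $K$ and $k$ is not a projective $kK$-module. So $\epsilon|_M$ is admissible, and dually $\eta$ gives an admissible map into an indecomposable summand $M'$.

Each of our four resolutions is the sum of a minimal resolution of $k$, $M$, or $M'$ and a complex on which the map to or from $k$ vanishes. Thus the members of the strict family of Proposition~\ref{prop:strict} are summands of the complexes $C(\V(L))$ above. Shift the family by $w+1$ and apply Proposition~\ref{prop:realize}.
\end{proof}

\subsection{Detection in cohomology}
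The next lemma is a standard localization argument. Let $u\in\M$ be the fundamental class of $S^\rho$, which exists because $G$ preserves the orientation.

\begin{lemma}\label{lem:borel}
For a finite $G$-CW complex $X$, the integer-graded part of $\widetilde H_G^\star(X;\undp)[u^{-1}]$ is the Borel cohomology $\widetilde H^*(EG_+\wedge_GX;k)$. This identification respects the module structures over $H^*(G;k)$, which is the integer-graded part of $\M[u^{-1}]$.
\end{lemma}

\begin{proof}
Borel cohomology is represented by $b=F(EG_+,H\undp)$. The class $u$ is a nonequivariant equivalence, so it is invertible in the cofree theory $b$. Let $Z$ be the cofiber of the ring map $H\undp\to b$. It is nonequivariantly contractible, and $\pi_j^HZ=0$ for all $j\ge0$ and $H\le G$. Filtering $S^{n\rho}$ by cells gives $\pi^H_j(Z\wedge S^{n\rho})=0$ for $j\ge n|G|$. Hence
\[
\pi_j^H\bigl(Z[u^{-1}]\bigr)=\operatorname*{colim}_n\pi^H_{j+2n|G|}(Z\wedge S^{n\rho})=0
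\]
for all $j$ and $H$. So $H\undp[u^{-1}]\simeq b$, and the lemma follows because $X$ is compact.
\end{proof}

It therefore suffices to define $\Delta$ on graded $H^*(G)$-modules $h$ and to evaluate it on Borel cohomology. There are two cases.

\begin{proof}[Proof of Theorem~\ref{thm:detect} when $G$ contains $C_p\times C_p$]
The Krull dimension of $H^*(G)$ is at least two by Quillen's theorem \cite{Qui71}. So for some $d\ge2$ there are linearly independent classes $\zeta_1,\dots,\zeta_5\in H^d(G)$. Define $\Delta(h)=(h^1;\ker\zeta_1,\dots,\ker\zeta_5)$.

Let $Y$ be a wedge of copies of $E^{(d)}_+$ indexed by a basis of $V$. Its Borel cohomology is $V^*$ in degree $0$ and contains $H^d(G)\otimes V^*$ in degree $d$. Collapsing the $(d-1)$-skeleton of $Y/G$ gives a wedge of $d$-spheres whose cohomology surjects onto $\widetilde H^d(Y/G)$. Hence there is a cellular $G$-map from $Y$ to a wedge of at most $5\dim V$ trivial $d$-spheres whose image in degree $d$ Borel cohomology is $\bigoplus_i\zeta_i\otimes U_i^\perp$.

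Let $h$ be the Borel cohomology of its cone. The long exact sequence gives $h^1\cong V^*$. It also shows that $\zeta_i\phi=0$ in $h^{d+1}$ if and only if $\zeta_i\otimes\phi\in\bigoplus_j\zeta_j\otimes U_j^\perp$, that is, $\phi\in U_i^\perp$. Smashing the cone with $E^{(d+2)}_+$ makes the action free away from the base point and does not change $h$ in degrees at most $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect} when $G$ does not contain $C_p\times C_p$]
In this case the Tate cohomology ring $\hat H^*(G;k)$ has a unit $z$ of some even degree $d\ge2$ \cite[Section~VI.9]{Bro82}. Let $y\in H^{d-1}(G)$ be the product of $z$ with a generator of $\hat H^{-1}(G)=k$. On $\hat H^0$, restriction to $K$ is the identity of $k$ and transfer is multiplication by $[G:K]=0$. On $\hat H^{-1}$ the roles are exchanged. By periodicity we get the following table for the maps between $\hat H^i(G)$ and $\hat H^i(K)$.
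\begin{equation}\label{eq:restr}
\begin{array}{c|cc}
&\res&\tr\\ \hline
i\equiv0\pmod d&\text{bijective}&0\\
i\equiv-1\pmod d&0&\text{bijective}
\end{array}
\end{equation}

Take $X=X(\V)$ with $m=d$. Up to the fixed shift $w+1$, its Borel cohomology is $h=H^*\Hom_G(C(\V),k)$. Write $[A,B]$ for the splice $C(\V)$. The maps $A\to T\otimes V$ and $I\otimes V\to B$ induced by $\epsilon$ and $\eta$ give chain maps of splices
\[
[A,B]\longrightarrow[T\otimes V,B]\longleftarrow[T\otimes V,I\otimes V].
\]
The last complex is a complete resolution of $V$. Applying $H^*\Hom_G(-,k)$, we obtain
\[
h\longleftarrow\tilde h\longrightarrow\hat H^*(G)\otimes V^*.
\]
These maps are $H^*(G)$-linear. Indeed, for any complex of projectives a class acts, up to sign, by the iterated connecting map of a Yoneda extension representing it. Signs will play no role.

In all three splices, $\Hom_G(-,k)$ kills the middle differential, because $k$ is not a summand of a projective. So the left map is an isomorphism in negative degrees, and the right map is an isomorphism in nonnegative degrees. We obtain maps
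\[
\theta\colon h^{<0}\to\hat H^{<0}(G)\otimes V^*\qquad\text{and}\qquad\sigma\colon H^*(G)\otimes V^*\to h^{\ge0}.
\]
Here $\sigma$ is $H^*(G)$-linear, and $ax=\sigma(a\,\theta x)$ whenever $a\in H^*(G)$ and $|x|<0\le|ax|$.

We compute both maps one tail at a time. The map $H^i(G)\to H^i\Hom_G(T_{\le r},k)$ is injective for $i\le r$ and zero for $i>r$. For $Q_{\le4d}$ and $i\le4d$, the corresponding map is restriction to $K$ followed by an injection. So for $0\le i\le4d$ and $0\ne a\in H^i(G)$,
\begin{equation}\label{eq:sigma}
\sigma(a\otimes\phi)=0\iff \phi|_{V_i}=0\ \text{ and }\ \res^G_K(a)\otimes\phi|_{U_1}=0.
\end{equation}
Dually, the truncation $I^{\le r}$ contributes all of $\hat H^{-1-i}(G)$ for $i\le r$ and nothing for $i>r$. The map $\Hom_G(J,k)=\Hom_K(I,k)\to\Hom_G(I,k)$ is the transfer. So for $0\le i\le4d$,
\begin{equation}\label{eq:theta}
\theta(h^{-1-i})=\hat H^{-1-i}(G)\otimes(V^i)^*+\tr_K^G\hat H^{-1-i}(K)\otimes U_2^\perp.
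\end{equation}

By \eqref{eq:theta} with $i=d-1$ and \eqref{eq:sigma} with $i=0$, the map $\phi\mapsto\sigma(1\otimes\phi)$ identifies $V^*$ with $zh^{-d}\subseteq h^0$. Under this identification $a\phi=\sigma(a\otimes\phi)$, and $y$ acts injectively on $V^*$. Now use \eqref{eq:restr} and \eqref{eq:sigma} with $i=4d$, $3d-1$, and $2d-1$. Inside $zh^{-d}$ we find
\[
U_1^\perp=\ker z^4,\qquad U_4^\perp=\ker yz^2,\qquad U_5^\perp=\ker yz.
\]
Next use \eqref{eq:restr} and \eqref{eq:theta} with $i=2d-1$ and $3d$. They give $\theta(h^{-2d})=z^{-2}\otimes U_3^\perp$ and $\theta(h^{-3d-1})=yz^{-4}\otimes U_2^\perp$. Hence
\[
U_3^\perp=z^2h^{-2d},\qquad U_2^\perp=\{\phi\in zh^{-d}\mid y\phi\in z^4h^{-3d-1}\}.
\]
The space $zh^{-d}$ and the right-hand sides of these five formulas make sense for any graded $H^*(G)$-module, and they define the additive functor $\Delta$.
\end{proof}

\subsection{The dichotomy}

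\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Corollary~\ref{cor:retract} shows that (1) implies (2). Theorem~\ref{thm:detect} and Lemma~\ref{lem:systems} show that (1) implies (3).

Let $\Gamma$ be the path algebra of three parallel arrows. It has at least $p^{3n^2}/|GL_n(\F_p)|^2\ge p^{n^2}$ isomorphism classes of modules with dimension vector $(n,n)$. So (3) gives a quadratic lower bound for $\log\kappa_G(n)$. The quadratic upper bound holds for every $G$. Indeed, the cohomology of $X$ is determined by its mod $p$ cellular chain complex, which is specified by the types and dimensions of the cells and $O(n^2)$ matrix entries. Thus (3) implies (4).

Now suppose (1) fails. Proposition~\ref{prop:count} gives $\log\kappa_G(n)=O(n)$, so (4) fails. A strict family over $\Gamma$ as in (2) would provide $p^{n^2}$ inequivalent weakly liftable complexes of dimension $O(n)$ in a fixed range of degrees. This also contradicts Proposition~\ref{prop:count}, so (2) fails.

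Finally, each subset of $\{1,\dots,n\}$ gives a wedge of spheres of those dimensions with trivial action. These $2^n$ spaces have pairwise nonisomorphic Borel cohomology. By Lemma~\ref{lem:borel}, $\kappa_G(n)\ge2^n$ for every $G$.
\end{proof}

\end{document}
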